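\documentclass[a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[left=2.5cm,right=2.5cm,top=3cm,bottom=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\group}{\mathbb{G}}
\newcommand{\doc}{\mathsf{D}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\heap}{\mathcal{H}}
\newcommand{\cnt}{\mathsf{count}}
\newcommand{\digit}{\mathsf{digit}}
\newcommand{\CT}{\textsf{CT-Enum}}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\Oh}{O}

\begin{document}

\title{Weighted Information Extraction With Buckets:\\ An Elementary Proof of Output-Linear Delay}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In weighted information extraction, an unambiguous transducer $\T$ with weights from an ordered abelian group is run on a document $\doc$, and its outputs have to be listed from the lightest to the heaviest. Gawrychowski, Manea, and Schmid (2024) achieved preprocessing time $\Oh(\poly(|\T|)|\doc|)$ and delay $\Oh(|s|\poly(|\T|))$ for an output $s$, both with high probability. Their proof uses Hahn's embedding theorem, inference dimension, the ellipsoid method, Eppstein's shortest-paths structure and Frederickson's heap selection.

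We give a short proof that needs none of these five results. The algorithm repeatedly distributes weights into buckets. Cramer's rule shows both that the bucket of a weight can be found quickly and that few rounds are needed. The algorithm is deterministic, and its worst-case delay is $\Oh(|s|+\poly(|\T|))$.
\end{abstract}

\section{Introduction}

A query in \emph{information extraction} selects positions of a text and says which role they play. The regular document spanners of~\cite{FaginEtAl2015} are the best-known example. Such a query can be written as a finite automaton that attaches markers to some of the letters it reads. For instance, a run on $\mathtt{baacb}$ that puts the marker $\gamma$ on both occurrences of $\mathtt{b}$, and nothing on the other letters, yields the \emph{output tuple} $((\gamma,1),(\gamma,5))$. For a fixed query, the output tuples can be enumerated after linear preprocessing with \emph{output-linear delay}, that is, the wait for a tuple is proportional to its length~\cite{Bagan2006}.

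\medskip
\noindent\textbf{Weighted Information Extraction and Ranked Enumeration.}
A \emph{cost transducer} $\T$ also has a weight on each transition, and the tuples are wanted in the order of the total weights of their runs. The weights come from an ordered abelian group, and an algorithm may only add and compare them. For a document $\doc$, Bourhis, Grez, Jachiet, and Riveros~\cite{BourhisEtAl2021} obtained linear preprocessing and delay $\Oh(|s|\log(|\T||\doc|))$ for a tuple $s$. Gawrychowski, Manea, and Schmid~\cite{GMS2024} made the delay independent of $|\doc|$, with high probability.

Their algorithm arranges the runs in a heap by Eppstein's construction~\cite{Eppstein1998}, takes batches of doubling size from this heap by Frederickson's algorithm~\cite{Frederickson93}, and sorts each batch while printing the previous one. The hard part is to sort in linear time. They observe that all weights are combinations of $t\le|\T|$ group elements with coefficients at most $|\doc|$. They then pass to real numbers by Hahn's embedding theorem, sample comparisons using the inference dimension of Kane, Lovett, and Moran~\cite{KaneLM19}, fit rational weights to the sample with the ellipsoid method, and repair the resulting errors. The sampling, fitting and repairing is done in two separate phases.

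\medskip
\noindent\textbf{Our Contribution.}
We reprove the main theorem of~\cite{GMS2024} in the same model, with deterministic worst-case bounds (Theorem~\ref{thm:main}). From~\cite{GMS2024} we keep the view of runs as paths, the observation about the weights, and the doubling batches. None of its lemmas is used.

Let $n$ be the length of the document. To sort a batch, we cut the range between its lightest and its heaviest weight into $n$ buckets of equal width, and repeat this inside the buckets. Two facts make this efficient.
\begin{itemize}
\item \emph{There are at most $3t^2$ rounds.} The largest range shrinks by a factor of $n$ per round. By Cramer's rule, small integer vectors whose weights have very different magnitudes are linearly independent, and the dimension is only $t$ (Lemma~\ref{lem:scales}).
\item \emph{A round needs at most $t$ binary searches.} The position of a weight within its range is a linear function of a vector in $\Z^t$. We measure this function accurately on a basis and obtain all other positions by linearity. Cramer's rule bounds the error (Lemma~\ref{lem:digits}).
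\end{itemize}
The same two facts let us select the lightest nodes of a heap, which replaces Frederickson's algorithm. Finally, the graph of runs has few vertices per layer, so range minimum queries on one array replace Eppstein's data structure.

\medskip
\noindent\textbf{Related Work.}
The classical method for replacing weights by small integers with the same order on short combinations is due to Frank and Tardos~\cite{FrankTardos1987}. Fischer, Polak, and Schmidt~\cite{FPS2026} recently verified that it needs only additions and comparisons of real weights; like them, we approximate ratios of weights by binary search. This suggests another way to derandomise the sorting step of~\cite{GMS2024}, but one that rests on lattice basis reduction. We avoid lattices because we only have to order the vectors that actually occur.

Several of our ingredients are adapted from older work. Lemma~\ref{lem:scales} is a variant of Goemans's bound on geometrically decreasing subset sums (see~\cite{Radzik1998}). Sorting by repeated distribution between the minimum and the maximum is in the spirit of Dobosiewicz~\cite{Dobosiewicz1978}, and our selection procedure uses Dial's bucket queue~\cite{Dial1969}. In Section~\ref{sec:heap}, the description of paths by sidetracks follows Eppstein~\cite{Eppstein1998}, the chains are the long-path decomposition of a tree (see~\cite{BenderFC2004}), and viewing an array interval as a heap is known from sorted range reporting~\cite{BrodalEtAl2009}. Ranked enumeration for MSO-definable orders on compressed words, a different setting, is treated in~\cite{Lohrey2026}.

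\section{Preliminaries}

\noindent\textbf{Algebra.}
We fix an \emph{ordered abelian group} $(\group,+,0,\le)$, so $\le$ is total and $x\le y$ implies $x+z\le y+z$. Inequalities can be added, and for an integer $k\ge1$ we have $x\le y$ if and only if $kx\le ky$. If $M>0$ and $0\le x\le KM$ for an integer $K$, we write $\lfloor x/M\rfloor$ for the largest $j\in\{0,\dots,K\}$ with $jM\le x$. This $j$ satisfies $0\le x-jM<M$. The quotient is only notation: $\group$ need not have division and need not be Archimedean. Spans and linear independence of integer vectors are taken over $\mathbb{Q}$.

\medskip
\noindent\textbf{Computational Model.}
The model is that of~\cite{GMS2024}. We have a word RAM whose word size is at least the logarithm of the input size. A letter, a marker or a group element occupies one word, and group elements are added and compared in constant time. We may also subtract, by storing $x-y$ as the pair $(x,y)$ and testing $x-y\le x'-y'$ as $x+y'\le x'+y$.

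Besides radix sort and schoolbook arithmetic, we use two textbook algorithms, both deterministic.
\begin{itemize}
\item \emph{Gaussian elimination}~\cite{Edmonds1967}. Given an integer matrix, a largest non-singular square submatrix, its determinant and its inverse can be computed in time polynomial in the bit length of the input.
\item \emph{Range minimum queries}~\cite{BenderFC2000}. An array whose entries can be compared in constant time can be preprocessed in linear time so that the position of a minimum of any given interval is found in constant time.
\end{itemize}

\section{Ranked Information Extraction}\label{sec:problem}

A \emph{cost transducer} $\T$ has a finite set $Q$ of states, an initial state $q_0$, final states $F\subseteq Q$, and finitely many transitions $(p,a,g,\gamma,q)$. Such a transition leads from $p$ to $q$, reads the letter $a$, has weight $g\in\group$, and carries a marker $\gamma$, which may be the empty marker $\diamond$. An \emph{accepting run} on $\doc$ is a sequence of consecutive transitions that reads $\doc$ and leads from $q_0$ to $F$. Its \emph{weight} is the sum of the weights of its transitions. Its \emph{output} lists, by increasing $i$, the pairs $(\gamma,i)$ such that the $i^{\text{th}}$ transition carries $\gamma\ne\diamond$. As in~\cite{BourhisEtAl2021,GMS2024}, $\T$ is \emph{unambiguous}: distinct accepting runs on a document have distinct outputs. Each output thus inherits the weight of its run.

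Fix a polynomial $f$. The problem $\CT^f$ is to list the outputs of $\T$ on $\doc$, without repetition and by non-decreasing weight, until either all of them or $f(|\T|+|\doc|)$ of them have been listed. (The cut-off was introduced in~\cite{GMS2024} to keep the memory addressable.) The \emph{delay} of an output is the time from the completion of the previous output, or of the preprocessing, to its own completion.

The main result of~\cite[Theorem~5.6]{GMS2024} solves $\CT^f$ with preprocessing time $\Oh(\poly(|\T|)|\doc|)$ and delay $\Oh(|s|\poly(|\T|))$ for each output $s$, both with high probability. In such bounds, a length of $0$ is read as $1$.

\medskip
\noindent\textbf{Reducing $\CT^f$ to Path Enumeration.}
We use the usual product graph $G$. For $0\le i\le|\doc|$, its \emph{layer} $i$ consists of the vertices $(q,i)$ with $q\in Q$. Each transition $(p,\doc[i],g,\gamma,q)$ gives an edge of weight $g$ from $(p,i-1)$ to $(q,i)$. The label of this edge is $(\gamma,i)$ if $\gamma\ne\diamond$, and is empty otherwise. One further layer holds a single \emph{sink}, which is entered from every $(q,|\doc|)$ with $q\in F$ by an edge with weight $0$ and empty label. We delete all vertices that cannot reach the sink. If $(q_0,0)$ is among them, there is nothing to enumerate.

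A \emph{full path} is a path from $(q_0,0)$ to the sink. Full paths correspond bijectively to accepting runs. The weight of a full path is the weight of its run, and its \emph{label}, the concatenation of its edge labels, is the output of the run.

Let $n=\max\{|\doc|,2\}$; the graph is built in time $\Oh(|\T|n)$. Number the transitions $1,\dots,t$, where we may assume $t\ge1$, and let $g_1,\dots,g_t$ be their weights. The \emph{weight} of a vector $x\in\Z^t$ is
\[
w(x)=x_1g_1+\dots+x_tg_t .
\]
Borrowing a term from~\cite{GMS2024}, we call $x$ an \emph{$n$-sum} if its entries are non-negative and $\|x\|_1\le n$. For a path $P$, let $\cnt(P)$ be the $n$-sum that records how often $P$ uses each transition. The weight of $P$ is then $w(\cnt(P))$, which we abbreviate to $w(P)$.

\section{A Heap of Paths From Range Minima}\label{sec:heap}

A rooted forest with weighted nodes is \emph{heap-ordered} if no node is lighter than its parent. The following tree can be exponentially large, so its nodes are generated only on request.

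\begin{lemma}\label{lem:heap}
There is a heap-ordered tree $\heap$ whose nodes correspond bijectively to the full paths, have the weights of these paths, and have at most $|Q|+2$ children each. After preprocessing in time $\Oh(\poly(|\T|)n)$, we can generate the root, or the children of a generated node, together with their $n$-sums and weights, in time $\poly(|\T|)$. The label $s$ of a generated node can be printed in time $\Oh(|s|+1)$.
\end{lemma}

\begin{proof}
\emph{Sidetracks.} Going backwards through the layers, choose for each vertex $v$ other than the sink the first edge of a lightest path from $v$ to the sink. The chosen edges are \emph{tree edges} and all others are \emph{sidetracks}. Let $T_v$ be the path of tree edges from $v$ to the sink. It is a lightest path, and we store its $n$-sum and its weight. For a sidetrack $e$ from $u$ to $v$, put $\delta(e)=w(e)+w(T_v)-w(T_u)\ge0$.

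The \emph{tail} of a full path $P$ is the part after its last sidetrack, or all of $P$ if there is none. It has the form $T_v$. A sidetrack $e$ is \emph{available} for $P$ if it starts at a vertex of the tail. In that case, let $P\oplus e$ be the full path that follows $P$ to the start of $e$, takes $e$, and continues along tree edges. If $e$ leads from $u$ to $v$, then
\begin{equation}\label{eq:sidetrack}
\cnt(P\oplus e)=\cnt(P)+\cnt(e)+\cnt(T_v)-\cnt(T_u),\qquad w(P\oplus e)=w(P)+\delta(e).
\end{equation}
Every full path other than $P_0=T_{(q_0,0)}$ equals $P\oplus e$ for exactly one pair $(P,e)$, since $e$ must be its last sidetrack.

\emph{Intervals.} We partition the vertices into \emph{chains}. Scan the layers in increasing order. Whenever a vertex is not yet covered, start a chain there, and extend it along tree edges as long as they lead to uncovered vertices. A path $T_v$ follows the chain of $v$ to its end, enters an older chain, follows that to its end, and so on. Each of these chains starts no later than the layer of $v$ and ends no earlier, so it contains a vertex of that layer. Hence $T_v$ consists of at most $|Q|$ suffixes of chains.

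List the vertices chain by chain, each chain in path order, and replace every vertex by the sidetracks that start at it. In the resulting array, the sidetracks available for $P$ occupy at most $|Q|$ disjoint non-empty intervals, the \emph{intervals of $P$}. We find them in time $\Oh(|Q|)$ by jumping from chain to chain. We prepare the array for range minimum queries with respect to $\delta$.

\emph{The tree.} The root represents $P_0$. Every other node is a pair $(P,I)$, where $I$ is a non-empty interval of sidetracks available for $P$. It represents $P\oplus e$, where $e$ is the minimum returned for $I$. The children are as follows.
\begin{enumerate}
\item A node that represents a path $P'$ has a child $(P',J)$ for each interval $J$ of $P'$.
\item A node $(P,I)$ also has the children $(P,I^-)$ and $(P,I^+)$, where $I^-$ and $I^+$ are the parts of $I$ to the left and to the right of $e$. Empty parts are omitted.
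\end{enumerate}
By~\eqref{eq:sidetrack}, the tree is heap-ordered: for the first rule because $\delta\ge0$, and for the second because $e$ is a minimum of $I$. Starting from $(P,J)$, the second rule yields exactly one node for each $P\oplus e$ with $e\in J$. By induction on the number of sidetracks, every full path is represented exactly once. A path is stored as a record with its $n$-sum, its weight and the first vertex of its tail, so~\eqref{eq:sidetrack} gives the children of a node in time $\poly(|\T|)$.

\emph{Labels.} Cutting a full path after each sidetrack splits it into \emph{segments}, followed by the tail. A segment is determined by its first vertex and its last edge. For every $v$ we precompute a pointer to the first edge of $T_v$ with a non-empty label, if there is one. By following these pointers and comparing layers, we can test in constant time whether a segment or a tail has an empty label, and otherwise print its label in time linear in the length of that label. The record of a path also points to a linked list of its segments with non-empty labels, last segment first. The list of $P\oplus e$ shares the list of $P$ and has at most one new cell in front. The list of a path with label $s$ has at most $|s|$ cells. We print their labels in reverse order, and then the label of the tail.
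\end{proof}

\section{The Enumeration Algorithm}\label{sec:enum}

We need to sort $n$-sums and to take the lightest ones out of a heap. The next two lemmas do this deterministically, for any $n\ge2$ and any $g_1,\dots,g_t\in\group$. Both are proved in Section~\ref{sec:buckets}.

\begin{lemma}\label{lem:sort}
Any $N$ given $n$-sums can be sorted by weight in time $\Oh(\poly(t)(N+n))$.
\end{lemma}

\begin{lemma}\label{lem:select}
Consider a finite heap-ordered forest, given by its $\rho$ roots, in which every node carries an $n$-sum that determines its weight and has at most $\beta$ children, generated on request. Given $k\ge1$, we can remove $k$ lightest nodes (all nodes, if there are fewer) and return them together with the roots of the remaining forest. Ties are broken so that the parent of a removed node is also removed. This takes $\Oh(t^2k)$ requests for children and further time $\Oh(\poly(t)(\rho+\beta k+n))$.
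\end{lemma}

They give the main result of~\cite{GMS2024} in the following stronger form.

\begin{theorem}\label{thm:main}
$\CT^f$ can be solved by a deterministic algorithm with worst-case preprocessing time $\Oh(\poly(|\T|)|\doc|)$ and worst-case delay $\Oh(|s|+\poly(|\T|))$ for each output $s$.
\end{theorem}

\begin{proof}
Start with the tree $\heap$ of Lemma~\ref{lem:heap}, and let $\beta=|Q|+2$ and $k_i=2^in$. For $i=0,1,\dots$, we compute \emph{batch} $i$ by removing $k_i$ lightest nodes from what is left of $\heap$ (Lemma~\ref{lem:select}) and sorting them (Lemma~\ref{lem:sort}). The concatenation of the batches contains every full path once, in non-decreasing order of weight. By unambiguity, the labels of these paths are distinct.

Fewer than $k_i$ nodes are removed before batch $i$, so at that point the forest has at most $\beta k_i$ roots. Hence batch $i$ is computed in at most $Rk_i$ steps, where $R$ is a fixed polynomial in $|\T|$.

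The preprocessing builds $G$, prepares $\heap$ and computes batch $0$. In epoch $i$ of the enumeration we print the labels of batch $i$, and after each label we advance the computation of batch $i+1$ by $2R$ steps. If batch $i$ has fewer than $k_i$ nodes, it is the last one. Otherwise the epoch provides $2Rk_i=Rk_{i+1}$ steps, so batch $i+1$ is ready when it is needed. The delay of $s$ is therefore $\Oh(|s|+R)$.

We stop after $f(|\T|+|\doc|)$ outputs at the latest. Thus only polynomially much memory is used, and all pointers and counters fit into $\Oh(1)$ words.
\end{proof}

\begin{remark}
The small layers of $G$ matter only for Lemma~\ref{lem:heap}. For an arbitrary DAG with $n$ vertices and edge weights from a given list $g_1,\dots,g_t$, the same batches can be taken from Eppstein's heap~\cite{Eppstein1998}. This also removes the randomness from the version for general DAGs in~\cite[Theorem~5.5]{GMS2024}.
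\end{remark}

\section{Sorting and Selecting $n$-Sums in Deterministic Linear Time}\label{sec:buckets}

It remains to prove Lemmas~\ref{lem:sort} and~\ref{lem:select}. We first establish the two facts announced in the introduction.

\paragraph{$\S$ Algebraic preliminaries.}
Call $v\in\Z^t$ \emph{short} if $\|v\|_1\le2n$. The difference of two $n$-sums is short. In time $\Oh(tn)$ we tabulate $jg_i$ and $jng_i$ for all $i$ and all $0\le j\le2n$. After that, $w(v)$ and $n\,w(v)$ can be evaluated in time $\Oh(t)$ for every short $v$. Put
\[
\Delta=t(2n)^t .
\]
Since $n\ge2$, we have $\Delta<n^{3t}$.

\begin{lemma}[Cramer's rule]\label{lem:cramer}
Let $b_1,\dots,b_r$ be linearly independent short vectors. In time $\poly(t,\log n)$ we can compute an integer $d$ with $1\le d\le\Delta$ and an integer $r\times t$ matrix $A$ with entries in $[-\Delta,\Delta]$ such that, for every short $v$ in the span of the $b_i$, the vector $\lambda=Av$ satisfies
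\[
dv=\sum_i\lambda_ib_i\qquad\text{and}\qquad\|\lambda\|_1\le\Delta .
\]
\end{lemma}

\begin{proof}
For $r=0$ take $d=1$. Otherwise choose $r$ coordinates on which the $b_i$ remain independent, and write $\bar v$ for the restriction of a vector $v$ to them. Let $B$ have the columns $\bar b_1,\dots,\bar b_r$, let $d=|\det B|$, and define $A$ by $Av=dB^{-1}\bar v$. The stated identity then holds on the span. By Cramer's rule, $(Av)_i$ is, up to sign, the determinant of $B$ with its $i^{\text{th}}$ column replaced by $\bar v$. A determinant is bounded in absolute value by the product of the $\ell_1$-norms of the columns. So $d$, and each $(Av)_i$ with $v$ short, is an integer of absolute value at most $(2n)^t$. Taking unit vectors for $v$ gives the claim about the entries of $A$. Gaussian elimination gives the time bound.
\end{proof}

\begin{lemma}\label{lem:scales}
Let $v_1,\dots,v_m$ be short vectors of positive weight with $n\,w(v_{j+1})\le w(v_j)$ for all $j<m$. Then $m\le3t^2$.
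\end{lemma}

\begin{proof}
Otherwise, put $u_i=v_{1+3ti}$ for $i=0,\dots,t$. For $i<t$ we have $w(u_i)\ge n^{3t}w(u_{i+1})>\Delta\,w(u_{i+1})$. These $t+1$ vectors are linearly dependent. Take the largest $i$ for which $u_i,\dots,u_t$ are dependent; then $i<t$, as $u_t\ne0$. Now $u_i$ lies in the span of the independent vectors $u_{i+1},\dots,u_t$, and Lemma~\ref{lem:cramer} yields the contradiction
\[
w(u_i)\le d\,w(u_i)=\sum_{j>i}\lambda_jw(u_j)\le\Delta\,w(u_{i+1}).\qedhere
\]
\end{proof}

\paragraph{$\S$ Finding the bucket of a vector.}
Let $M\in\group$ be positive. For a short $v$ with $0\le w(v)\le M$, define
\[
\digit_M(v)=\lfloor n\,w(v)/M\rfloor\in\{0,\dots,n\}.
\]
This is a non-decreasing function of $w(v)$, and
\begin{equation}\label{eq:shrink}
\digit_M(v)=\digit_M(v')\quad\Longrightarrow\quad n\,(w(v)-w(v'))<M .
\end{equation}

\begin{lemma}\label{lem:digits}
For a given $M>0$, any $N$ queries for values $\digit_M(v)$ can be answered in total time $\Oh(\poly(t)(N+n))$. Each query is answered before the next one is read.
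\end{lemma}

\begin{proof}
Tabulate $jM$ for $0\le j\le n$. We maintain a basis $b_1,\dots,b_r$ of the span of the queries so far, consisting of queries and initially empty. With it we keep $d$ and $A$ from Lemma~\ref{lem:cramer}, and the more precise digits
\[
a_i=\lfloor \Delta n\,w(b_i)/M\rfloor\in\{0,\dots,\Delta n\}.
\]
A new query $v$ is in the span of the basis if and only if $dv=\sum_i(Av)_ib_i$. If it is not, we append it to the basis, recompute $d$ and $A$, and find the new $a_i$ by binary search, forming multiples of group elements by repeated doubling. This happens at most $t$ times, so it costs $\poly(t,\log n)\le\Oh(\poly(t)n)$ in total.

Now $v$ is in the span. Compute
\[
\lambda=Av,\qquad \sigma=\sum_i\lambda_ia_i,\qquad m=\lfloor\sigma/(d\Delta)\rfloor .
\]
Write $\Delta n\,w(b_i)=a_iM+\varepsilon_i$ with $0\le\varepsilon_i<M$. Multiplying by $\lambda_i$ and summing gives
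\[
d\Delta\cdot n\,w(v)=\sigma M+\sum_i\lambda_i\varepsilon_i .
\]
Since $\|\lambda\|_1\le\Delta\le d\Delta$, the last sum lies between $-d\Delta M$ and $d\Delta M$. Moreover, $d\Delta m\le\sigma<d\Delta(m+1)$. Cancelling $d\Delta$, we get
\[
(m-1)M\le n\,w(v)<(m+2)M .
\]
So $\digit_M(v)$ is the largest $j\in\{m-1,m,m+1\}\cap\{0,\dots,n\}$ with $jM\le n\,w(v)$, and the tables let us find it in time $\Oh(t)$. All integers involved have $\Oh(t\log n)$ bits and occupy $\Oh(t)$ words. Apart from the basis extensions, a query therefore takes time $\poly(t)$.
\end{proof}

\paragraph{$\S$ Sorting.}
Here we refine all buckets in every round.

\begin{proof}[Proof of Lemma~\ref{lem:sort}]
We maintain a partition of the input into a sequence of non-empty \emph{blocks}, such that every element is lighter than all elements of later blocks. Initially there is one block. The \emph{width} of a block is the difference between its largest and its smallest weight.

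A round begins by computing the largest width $M$. If $M=0$, the input is sorted. Otherwise, assign to each element $x$ the pair consisting of the number of its block and $\digit_M(x-z)$, where $z$ is a lightest element of that block. Radix sort the elements by these pairs in time $\Oh(N+n)$, and let the elements with equal pairs form the new blocks. The invariant is preserved because digits are monotone in the weight. By Lemma~\ref{lem:digits}, the round takes time $\Oh(\poly(t)(N+n))$.

By~\eqref{eq:shrink}, the new largest width $M'$ satisfies $nM'<M$. Every width is the weight of a short vector, so Lemma~\ref{lem:scales} allows at most $3t^2$ rounds with $M>0$.
\end{proof}

\paragraph{$\S$ Selection.}
Here we refine only the bucket that contains the $k^{\text{th}}$ smallest weight.

\begin{proof}[Proof of Lemma~\ref{lem:select}]
In formulas, a node stands for its $n$-sum. Traverse the forest until more than $k$ nodes have been seen. If this never happens, remove all nodes. Otherwise let $\tau$ be the unknown $k^{\text{th}}$ smallest weight, counted with multiplicity. We maintain nodes $z$ and $y$ with
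\[
w(z)\le\tau\le w(y).
\]
Initially, $z$ is a lightest root and $y$ is a heaviest node seen.

In a round, let $M=w(y)-w(z)$. The \emph{class} of a node $x$ is $-1$ if $w(x)<w(z)$, is $n+1$ if $w(x)>w(y)$, and is $\digit_M(x-z)$ otherwise, where this digit is read as $0$ if $M=0$. The class is a non-decreasing function of the weight. Create one bucket per class and put all roots of the given forest into their buckets. Then repeat $k$ times: take a node out of the first non-empty bucket and put its children into their buckets.

Every node not yet taken has an ancestor, possibly itself, in some bucket, and the forest is heap-ordered. So each step takes a node of smallest class among all nodes not yet taken. In particular, one forward scan over the buckets suffices. The round makes $k$ requests for children and, by Lemma~\ref{lem:digits}, takes further time $\Oh(\poly(t)(\rho+\beta k+n))$. Moreover, the last node taken has the $k^{\text{th}}$ smallest class $j$. This is the class of the nodes of weight $\tau$, and so $0\le j\le n$.

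If $M=0$, then the $k$ nodes taken are all nodes lighter than $\tau$ and some nodes of weight $\tau$. We remove them and stop. Each was taken after its parent, and the nodes still in the buckets are the roots of the remaining forest.

If $M>0$, let $z'$ and $y'$ be a lightest and a heaviest node among those put into bucket $j$ during the round. None of the $k$ nodes taken is heavier than $y'$, so $\tau\le w(y')$. Next, consider a node of weight $\tau$, and let $x$ be its highest ancestor of class $j$, possibly the node itself. Either $x$ is a root, or its parent has class below $j$ and was therefore taken. In both cases $x$ was put into bucket $j$, so $w(z')\le w(x)\le\tau$. We start a new round on the whole forest, with $z'$ and $y'$ in place of $z$ and $y$.

By~\eqref{eq:shrink}, we have $n\,(w(y')-w(z'))<M$. Since $y-z$ is always short, Lemma~\ref{lem:scales} allows at most $3t^2$ rounds with $M>0$.
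\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\begin{remark}
The algorithm does not profit from unit-cost operations on huge group elements. Every element it forms is a combination of $g_1,\dots,g_t$ with coefficients of $\Oh(t\log n)$ bits. If the $g_i$ are one-word integers, for example, these elements occupy $\Oh(t)$ words, and the stated bounds still hold when every word operation is charged.
\end{remark}

\section{Conclusions}

Ranked enumeration for unambiguous cost transducers is possible with linear preprocessing and output-linear delay in data complexity, over every ordered abelian group with constant-time addition and comparison, and without randomness. Both the sorting and the selection of a batch reduce to $\Oh(t^2)$ rounds of bucketing, and the only algebra needed is Cramer's rule. We have made no attempt to minimise the degree of the polynomial in $|\T|$.

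\end{document}
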